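\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ORC}{\mathsf{2D\text{-}ORC}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Patrascu}{P\u{a}tra\c{s}cu}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Amortized Dynamic Cell-Probe Lower Bounds without Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weinstein and Yu showed that dynamic 2D weighted orthogonal range counting needs
$\Omega(n(\log n/\log\log n)^2)$ probes over $n$ operations, even if the data structure
only has to succeed with probability $\exp(-n/\mathrm{poly}\log n)$. Their proof goes
through a nondeterministic communication model with four parties.

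We give a short, self-contained proof of the same theorem, with the same dependence on all
parameters. The communication model and its rectangles are replaced by a union bound over
small changes to the memory. The encoding arguments are replaced by one moment estimate,
which rests on a triangular system of equations. The proof extends to data structures that
may answer one percent of the queries incorrectly.
\end{abstract}

\section{Introduction}

A lower bound in the cell-probe model~\cite{Yao81} counts memory accesses and nothing else,
so it holds however a data structure is implemented. Such bounds are hard to prove, and
super-logarithmic ones have tended to need long arguments. The first bound of order
$(\log n/\log\log n)^2$ for words of logarithmic size is due to Larsen~\cite{Lar12}. It
assumes a worst-case bound on the update time and concerns two-dimensional \emph{weighted
orthogonal range counting} ($\ORC$). This problem has two operations, with arguments in
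$[n]=\{1,\dots,n\}$:
\begin{itemize}
\item \texttt{update}$(a,b,v)$ adds the point $(a,b)$ with weight $v$;
\item \texttt{query}$(a,b)$ returns the total weight of the points that $(a,b)$
\emph{dominates}, that is, of the points $(a',b')$ with $a'\le a$ and $b'\le b$.
\end{itemize}
Weinstein and Yu~\cite{WY16} strengthened Larsen's result in two ways. Their bound applies to
the total cost of a sequence of operations, and it survives when the probability of success is
exponentially small. The purpose of this paper is to give a simple proof of their theorem.

\begin{theorem}[Amortized lower bound for $\ORC$~\cite{WY16}]\label{thm:main}
There is an absolute constant $\epsilon>0$ such that the following holds for all large enough
$n$. Let $1\le c\le\epsilon\log n/\log\log n$, let $u=\lfloor n/\log^c n\rfloor$, and let $D$
be a randomized data structure for $\ORC$ with word size $w\le\log^2 n$. Then there is a
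sequence of $u$ updates and $n-u$ queries on which the event that
\begin{itemize}
\item $D$ makes at most $\epsilon n\left(\log n/(c\log\log n)\right)^2$ probes altogether, and
\item every answer of $D$ is correct
\end{itemize}
has probability at most $2^{-n/\log^{c+26}n}$ over the coins of $D$.
\end{theorem}

The statement in~\cite{WY16} has $w=\Theta(\log n)$, writes $o(\cdot)$ for our two uses of
$\epsilon$, and writes $O(1)$ for our $26$. Theorem~\ref{thm:main} therefore contains it.
Weinstein and Yu also remark that their argument can be adapted to data structures that are
right on only $99\%$ of the queries. Appendix~\ref{app:errors} proves this variant.

\subsection{Related work and previous techniques}

Dynamic lower bounds usually divide time at many scales and show that each scale is responsible
for its own share of the probes. Fredman and Saks~\cite{FS89} used epochs of geometrically
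growing length, and \Patrascu{} and Demaine~\cite{PD06} used a tree over the operations. To
reach $(\log n/\log\log n)^2$, one needs $\Omega(\log n/\log\log n)$ probes per query from every
scale. \Patrascu~\cite{Pat07} obtained this by a communication argument when weights have
$\log^{2+\Omega(1)}n$ bits. Larsen~\cite{Lar12} handled weights of $O(\log n)$ bits using cell
sampling~\cite{PTW10}.

\paragraph{The approach of Weinstein and Yu.}
The proof in~\cite{WY16} has four parts.
\begin{enumerate}
\item Two players and two provers simulate the data structure on adjacent time intervals. The
advice of one prover has to be verified with certainty.
\item An efficient protocol of this kind is shown to yield a large rectangle with biased columns.
\item Such rectangles are excluded by two encoding arguments, one for each side of a case
distinction on the ``hitting patterns'' of the queries. The second needs a rank estimate for
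randomly placed updates.
\item The resulting bounds are added up over an unbalanced binary decomposition of time, whose
analysis takes a separate counting argument.
\end{enumerate}

\paragraph{Later work.}
Bhattacharya, Henzinger and Neumann~\cite{BHN19} combined the same decomposition with cell
sampling to bound the expected total cost of polynomial evaluation and of matrix-vector
multiplication. Ko proved amortized bounds of the same order for multiphase disjointness with
constant error per query~\cite{Ko26a}, and for range parity with zero error~\cite{Ko26b}. The
latter improves a bound of Larsen, Weinstein and Yu~\cite{LWY20}. These results do not cover
exponentially small success probability, and we know of no earlier proof of
Theorem~\ref{thm:main} besides the original one.

\subsection{Our techniques}

Suppose that an interval $I$ inserts points with random weights $x$, and that the next interval
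$J$ asks a random batch $y$ of $q$ queries. Suppose also that $I$ touches at most $S$ cells and
that $J$ revisits at most $T$ of them. Then the answers in $J$ can be reproduced from the memory
as it was \emph{before} $I$, after overwriting $T$ cells. We call such a change a \emph{patch}.
A fixed patch gives a way of predicting the answers that does not look at $x$. We take a union
bound over patches, so nobody has to find the right patch or verify it.

There are $2^{O(wT)}$ patches, which is too many for a direct union bound. However, only
$(eS/T)^T$ of them can arise from any one $x$. We pay this smaller factor in full. By passing to
$m$-th moments, for a polylogarithmic $m$, we pay only the $m$-th root of the larger one. This is
Lemma~\ref{lem:patch}, and it replaces parts 1 and 2 above.

The $m$-th moment is the probability of predicting $m$ independent batches at once. We place the
updates at the corners of a few regular grids, so that queries in different rectangles of one grid
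give a triangular system in the weights. It then suffices to see that $m$ batches visit many
rectangles. This is Lemma~\ref{lem:moment}, and it replaces part 3. Finally, our operation
sequence is built along a regular tree, which reduces part 4 to averaging. The hard distribution
is therefore different from that of~\cite{WY16}: its updates come in bursts and have fixed
locations.

\paragraph{Sources of the ideas.}
The closest precedent for our moment estimate is Ko's butterfly
bound~\cite[Lemma~2.1]{Ko26b}. For parities, it already takes a high moment over independent
batches, reveals the queries digit by digit, and bounds a maximum over messages by a sum of
powers. Lemma~\ref{lem:moment} is a counterpart for weighted sums. Choosing among few patches is
a form of the pigeonhole step behind richness~\cite{MNSW98} and cell sampling~\cite{PTW10}, and
the saving from naming the cells of many queries together appears in~\cite{PT06,Pat07}. Grids of
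varying aspect ratio, well-separated queries and the linear independence of dominance vectors are
used in~\cite{Lar12,WY16}. Our rectangles correspond to the nodes and edges of the butterfly
in~\cite{Pat11}. Charging probes to a tree comes from~\cite{PD06}. The form of
Lemma~\ref{lem:block} and the final union bound over sets of intervals follow~\cite{WY16}. Our
contribution is the observation that patches and a moment bound already give the exponentially
small probability, together with a hard distribution on which each step is short. No result from
these papers is used in the proof.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:patch} proves the lemma on patches,
which applies to any dynamic problem. Section~\ref{sec:orc} describes the hard distribution,
proves the moment estimate and deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

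Logarithms are binary. The memory consists of $2^w$ cells of $w$ bits each. A \emph{probe} reads
or writes one cell, and other computation is free. Updates and queries may both read and write,
adaptively, and nothing but the memory is carried from one operation to the next. We write $P(I)$
for the set of cells probed during an interval $I$ of operations.

We allow the algorithm for an operation to depend on its position in the sequence, so fixing the
coins of a randomized data structure leaves a deterministic one. Cutting every operation off after
$n^2$ probes does not affect the event in Theorem~\ref{thm:main}. We may therefore assume that
the data structure returns some answer from every memory state, reachable or not.

\section{Simulating a Data Structure with Patches}\label{sec:patch}

Let $D$ be deterministic, and let $x$ and $y$ be independent random variables with finite ranges.
Starting from a fixed memory state $M$, run an interval $I$ of operations determined by $x$, and
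then an interval $J$ determined by $y$. Let $z$ be the list of answers that $D$ gives in $J$. Fix
any set $\cW$ of \emph{winning} triples $(x,y,z)$. For a function $F$ that guesses the list from
$y$ alone, put
\[
\alpha_F(x)=\Pr_y\big[(x,y,F(y))\in\cW\big].
\]

\begin{lemma}[Patch lemma]\label{lem:patch}
Let $m\ge1$ and $1\le T\le S$. If $\E_x[\alpha_F(x)^m]\le\delta^m$ for every function $F$, then
\[
\Pr\Big[\,|P(I)|\le S,\ \ |P(I)\cap P(J)|\le T,\ \ (x,y,z)\in\cW\,\Big]
\le (eS/T)^T\cdot 2^{3wT/m}\cdot\delta .
\]
\end{lemma}

\begin{proof}
A \emph{patch} is a set of at most $T$ cells together with a content for each. There are at most
$(2^{2w}+1)^T\le2^{3wT}$ patches. For a patch $\pi$, let $F_\pi(y)$ be the list of answers obtained
by writing $\pi$ into $M$ and running $J$ from there. Abbreviate $\alpha_\pi=\alpha_{F_\pi}$.

Fix $x$ with $|P(I)|\le S$, and let $M_x$ be the memory after $I$. Let $\Pi_x$ consist of the
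patches that take their cells from $P(I)$ and their contents from $M_x$. Then
$|\Pi_x|\le\sum_{i\le T}\binom Si\le(eS/T)^T$.

Suppose that $y$ satisfies $|P(I)\cap P(J)|\le T$, and let $\pi\in\Pi_x$ be the patch on this
intersection. Outside $P(I)$, the states $M$ and $M_x$ coincide. So $M$ patched with $\pi$ agrees
with $M_x$ on all of $P(J)$. By induction on the probes, $J$ runs identically from these two
states, and $z=F_\pi(y)$. Hence, for this $x$, the event in the lemma has probability at most
\[
\sum_{\pi\in\Pi_x}\alpha_\pi(x)\le(eS/T)^T\max_\pi\alpha_\pi(x),
\]
where the maximum is over all patches. Now average over $x$ and use Jensen's inequality:
\[
\Big(\E_x\max_\pi\alpha_\pi(x)\Big)^m\le\sum_\pi\E_x[\alpha_\pi(x)^m]\le2^{3wT}\delta^m.
\qedhere
\]
\end{proof}

\section{The Amortized Complexity of $\ORC$}\label{sec:orc}

\paragraph{Plan.}
We define a random sequence of operations and bound the probability of the event in
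Theorem~\ref{thm:main} for every deterministic $D$. This is enough. The same bound then holds on
average over the coins of a randomized $D$, and hence for some fixed sequence.
Section~\ref{sec:moment} checks the hypothesis of the patch lemma, and Section~\ref{sec:final}
applies that lemma throughout a tree.

\paragraph{Parameters.}
Take $\epsilon=10^{-7}$, $m=\lceil\log^3n\rceil$ and $B=16m^2$. Let $\gamma$ be the least power of
$B$ with $\gamma\ge B^3\log^cn$. Let $d$ be the largest integer with $\gamma^d\le\sqrt n$, and put
$N=\gamma^d$. For large $n$,
\begin{equation}\label{eq:params}
\gamma\le\log^{c+25}n,\qquad 48\le\frac{\log n}{60\,c\log\log n}\le d\le\log n .
\end{equation}
All our points lie in the square $\{0,\dots,N-1\}^2$, and a location may be inserted
repeatedly.\footnote{To obtain distinct points of $[n]^2$, put $s=\lfloor\sqrt n\rfloor$ and
replace $(a,b)$ by the square $(as,as+s]\times(bs,bs+s]$. Send a query to the largest point of its
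square, and an update to a point of its square not used before. There is room because $s^2\ge u$.
Each query dominates the same updates as before.}
We write coordinates in base $B$ with $\log_BN$ digits, the most significant first.

\paragraph{Boxes, slices and bursts.}
Fix a scale $j$ with $0\le j<d$. Put $q=\gamma^j$ and define the integer $h$ by $B^h=B^2q$. Then
$B^h\le N$, so $h\le\log n$. For each \emph{shape} $i\in[h]$ we partition the square into
rectangles in two ways.
\begin{itemize}
\item A \emph{box} of shape $i$ is obtained by fixing the first $h-i$ digits of the first
coordinate and the first $i-1$ digits of the second. There are $B^{h-1}=Bq$ such boxes.
\item A \emph{slice} of shape $i$ is obtained by also fixing digit $i$ of the second coordinate.
Thus each box consists of $B$ slices of its shape.
\end{itemize}
The \emph{corner} of a slice is its smallest point. A \emph{$j$-burst} is a sequence of $hB^2q$
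updates in a fixed order, one for each slice of each shape. The update for a slice inserts its
corner with an independent uniform weight from $[n]$.

\paragraph{Hard distribution.}
A \emph{$0$-block} is one uniformly random query. For $0\le j<d$, a \emph{$(j+1)$-block} is a
$j$-burst followed by $\gamma$ $j$-blocks, called its \emph{children}. All random choices are
independent. A $j$-block thus contains $\gamma^j$ independent uniform queries.

The hard sequence consists of $\lfloor n/(2N)\rfloor$ consecutive $d$-blocks. It has $n'$ queries,
where $n/4\le n'\le n/2$. The $j$-bursts contribute $hB^2/\gamma$ updates per query, so the total
number of updates is at most $n'\cdot dB^2\log n/\gamma\le n/\log^cn$. We append arbitrary fixed
operations to reach exactly $u$ updates and $n-u$ queries.

\subsection{A batch of queries is hard to predict}\label{sec:moment}

We keep the scale $j$ fixed. A \emph{batch} is a $q$-tuple $y$ of points. Let $x$ be the vector of
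weights of a $j$-burst. Let $f(x,y)$ list, for each point of $y$, the total weight of the updates
in this burst that it dominates. Below, $x$ and $y$ are uniform and independent.

\begin{definition}[Spread batches]
A point of a batch is \emph{isolated} if it shares no box, of any shape, with an earlier point of
the batch. A batch is \emph{spread} if at least half of its points are isolated.
\end{definition}

\begin{lemma}\label{lem:spread}
A uniform batch is spread with probability at least $1-2^{-q}$.
\end{lemma}

\begin{proof}
Whatever the earlier points are, the next one fails to be isolated with probability at most
$hq/(Bq)\le1/16$. A union bound over the set of failures bounds the probability of more than $q/2$
of them by $2^q\,16^{-q/2}=2^{-q}$.
\end{proof}

\begin{lemma}[Moment bound]\label{lem:moment}
For every function $F$ of the batch,
\[
\E_x\Big[\Pr_y\big[\,y\text{ is spread and }F(y)=f(x,y)\,\big]^m\Big]\le q^{-mq/4}.
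\]
\end{lemma}

\begin{proof}
Draw $m$ independent batches $y^1,\dots,y^m$, and let $\cE$ be the event that all are spread. The
left side is the probability that $\cE$ holds and $F(y^s)=f(x,y^s)$ for every $s$. Call a slice
\emph{occupied} if it contains one of the $mq$ points. Let $K_i$ be the number of occupied slices
of shape $i$, and put $K=\sum_iK_i$ and $\theta=B/m=16m$.

\emph{Step 1: occupied slices constrain the weights.}
Fix the batches, and take a shape $i$ with $K_i\ge K/h$. Select one of the $mq$ points in each
occupied slice of this shape. Fix all weights except the $K_i$ that belong to these slices. A
point dominates the corner of its own slice, and it dominates no lexicographically larger corner
of the same shape. So the values that $F$ predicts at the selected points impose a triangular
linear system, with unit diagonal, on the $K_i$ free weights. This system has at most one
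solution. Since $n\ge B^h\ge\theta^h$, all predictions are right with probability at most
$n^{-K_i}\le\theta^{-K}$. It remains to bound $\E[\mathbf 1_{\cE}\,\theta^{-K}]$.

\emph{Step 2: many slices are occupied.}
Reveal the $mq$ points in order, batch after batch. Once a point is fully revealed, \emph{mark}
its $h$ slices if it is isolated in its batch. A box contains at most one isolated point of each
batch, so at most $m$ of its $B$ slices are ever marked. Let $Z$ count the pairs (point, shape)
for which the point lands in an already marked slice of that shape. If $\cE$ holds, there are at
least $mqh/2$ pairs (isolated point, shape). Each of them either marks a new slice or is counted
in $Z$. Hence $K\ge mqh/2-Z$ on $\cE$.

To reveal a point, show its first coordinate, and then the digits of its second coordinate one at
a time. Just before digit $i$, the box of shape $i$ is known, and digit $i$ chooses one of its $B$
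slices uniformly. So each of the $mqh$ pairs adds one to $Z$ with probability at most
$m/B=1/\theta$, conditioned on all that was revealed before. This gives
$\E[\theta^Z]\le(1+\theta\cdot\theta^{-1})^{mqh}=2^{mqh}$. As $4/\theta=B^{-1/2}$ and $B^h\ge q$,
\[
\E[\mathbf 1_{\cE}\,\theta^{-K}]\le\theta^{-mqh/2}\,2^{mqh}=B^{-mqh/4}\le q^{-mq/4}.
\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:final}

Fix a deterministic $D$. For a child $J$ of a block $V$, let $J^-$ be the part of $V$ that precedes
$J$. It consists of the opening burst of $V$ and the earlier children. The \emph{charge} of $J$ is
\[
\ch(J)=|P(J^-)\cap P(J)|.
\]
We use the scales $d/2\le j<d$. At such a scale put $q=\gamma^j$, $S=\gamma^2q$ and $T=qd/48$.
Call a $j$-block $J$ \emph{lucky} if $|P(J^-)|\le S$, $\ch(J)\le T$, and $D$ answers all queries of
$J$ correctly.

\begin{lemma}\label{lem:block}
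Let $d/2\le j<d$, and let $J$ be a child of a $(j+1)$-block $V$. Conditioned on any values of the
operations before $V$, the block $J$ is lucky with probability at most $2^{1-q}$.
\end{lemma}

\begin{proof}
Fix every random choice except the weights $x$ of the opening burst of $V$ and the batch $y$ of
queries in $J$. The memory $M$ at the start of $V$ is now fixed, $J^-$ is determined by $x$, and
$J$ is determined by $y$. The correct answers in $J$ are $f(x,y)+g(y)$, where $g(y)$ is the
contribution of all the other updates.

Let $(x,y,z)$ be winning if $y$ is spread and $z=f(x,y)+g(y)$. By Lemma~\ref{lem:moment}, applied
to $F-g$, the hypothesis of Lemma~\ref{lem:patch} holds for $I=J^-$ with $\delta=q^{-q/4}$. From
$T\ge q$, $j\ge d/2$ and $wd\le m$ we get
\[
(eS/T)^T\le\gamma^{3T}=\gamma^{qd/16}\le q^{q/8}\qquad\text{and}\qquad2^{3wT/m}\le2^q .
\]
By Lemmas~\ref{lem:patch} and~\ref{lem:spread}, $J$ is lucky with probability at most
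$q^{q/8}\,2^q\,q^{-q/4}+2^{-q}$. This is at most $2^{1-q}$, because $q\ge\gamma$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that a fast and correct run has many lucky blocks at some scale, and then that this is
unlikely.

First, the charges of all blocks sum to at most the number of probes. Indeed, assign each cell of
$P(J^-)\cap P(J)$ to its first probe in $J$. The preceding probe of that cell lies in the parent of
$J$ but outside $J$. So $J$ is the largest block that contains the assigned probe and not the
preceding one, and no probe is assigned twice.

Consider a run in which the event of the theorem occurs. By~\eqref{eq:params} and $n'\ge n/4$, it
makes at most $n'd^2/600$ probes. There are at least $d/3$ scales $d/2\le j<d$, so for one of them
the charges of the $j$-blocks sum to at most $n'd/200$. Let $R=n'/(\gamma q)$ be the number of
$(j+1)$-blocks. All answers are correct, so a $(j+1)$-block without a lucky child is of one of two
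kinds.
\begin{itemize}
\item It makes more than $S$ probes. There are at most $n'd^2/(600S)=Rd^2/(600\gamma)\le0.1R$ such
blocks.
\item Each of its $\gamma$ children has charge above $T$. There are at most
$n'd/(200\gamma T)=0.24R$ such blocks.
\end{itemize}
Thus at least $R/2$ of the $(j+1)$-blocks have a lucky child.

Now fix a scale $j$. The $(j+1)$-blocks are disjoint in time, and whether one has a lucky child is
determined by the operations up to its end. By Lemma~\ref{lem:block}, it has one with probability
at most $\gamma2^{1-q}$, whatever happened before it began. Take a union bound over sets of at
least $R/2$ blocks. The probability that so many have a lucky child is at most
\[
2^R\big(\gamma2^{1-q}\big)^{R/2}=\big(8\gamma2^{-q}\big)^{R/2}\le2^{-qR/4}\le2^{-n/(16\gamma)},
\]
where we used $8\gamma\le2^{q/2}$ and $qR=n'/\gamma$. Summing over the scales and
using~\eqref{eq:params}, the event of the theorem has probability at most
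$d\,2^{-n/(16\gamma)}\le2^{-n/\log^{c+26}n}$.
\end{proof}

\appendix

\section{Allowing One Percent of Wrong Answers}\label{app:errors}

\begin{theorem}
Theorem~\ref{thm:main} remains true if its second condition only asks that at least $99\%$ of the
answers be correct.
\end{theorem}

\begin{proof}
We use the same distribution and parameters, with four changes to the argument.
\begin{enumerate}
\item Call a batch spread if at least $3q/4$ of its points are isolated. Since $h/B\le2^{-8}$, the
proof of Lemma~\ref{lem:spread} gives the same bound $2^q(2^{-8})^{q/4}=2^{-q}$.

\item In Lemma~\ref{lem:moment}, ask only that $F(y)$ and $f(x,y)$ agree in at least $3q/4$
positions. The bound becomes $(2^qq^{-q/4})^m$. To see this, take a union bound over the at most
$2^{mq}$ ways to choose, in each of the $m$ batches, a set of at least $3q/4$ positions where
agreement is required. For a fixed choice, let only the points in these positions occupy and mark
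slices. A spread batch has at least $q/2$ isolated points among them, so Steps 1 and 2 apply
unchanged.

\item Let a lucky block have up to $q/4$ wrong answers, and relax the winning triples in the same
way. Lemma~\ref{lem:patch} now applies with $\delta=2^qq^{-q/4}$. The bound in
Lemma~\ref{lem:block} is still valid, as $4^qq^{-q/8}+2^{-q}\le2^{1-q}$.

\item A successful run has at most $n/100\le0.04n'$ wrong answers. At the scale $j$ selected in
the proof of Theorem~\ref{thm:main}, at most a $0.16$ fraction of the $j$-blocks therefore have
more than $q/4$ wrong answers. At most a $0.24$ fraction have charge above $T$. So at most $0.4R$
of the $(j+1)$-blocks have only children of these two types, and at most $0.1R$ make more than $S$
probes. At least $R/2$ have a lucky child, and the last paragraph of that proof applies as it
stands. \qedhere
\end{enumerate}
\end{proof}

\end{document}
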